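\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\tY}{\widetilde{\mathcal{Y}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\OO}{\mathrm{O}}

\begin{document}
\title[The F-theory/CHL duality and its minimal degree]{The F-theory/CHL string duality for all symplectic groups, and its minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

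\begin{abstract}
Clingher and Malmendier described the duality between F-theory and the CHL string by correspondences between K3 surfaces polarized by $H\oplus N$, $H\oplus E_8(-2)$ and $H\oplus D_4(-1)^{\oplus 2}$. We extend their theorem from $\Z/2$ to every finite symplectic group for which the analogous families exist, and we realize the correspondences by Galois covers at every point of the moduli spaces. There are six such groups. We then show that no correspondence pairing isogenous surfaces is one-to-one between the F-theory and CHL moduli spaces, and we classify those of least bidegree. In the original case every bidegree is a multiple of $(35,135)$, and exactly two correspondences attain this value.
\end{abstract}
\maketitle

\section{Introduction}

The geometric form of the duality between F-theory and the CHL string in seven dimensions rests on two isometries of rank-ten lattices,
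\begin{equation}\label{eq:two}
H\oplus E_8(-2)\cong H(2)\oplus N,\qquad H\oplus N\cong H(2)\oplus D_4(-1)^{\oplus2},
\end{equation}
where $H$ is the hyperbolic plane and $N$ is the Nikulin lattice. Clingher and Malmendier \cite[Thm.~4.7]{CM} proved that an $H\oplus N$-polarized K3 surface $\X$ is in algebraic correspondence with an $H\oplus E_8(-2)$-polarized surface $\Y$ and with an $H\oplus D_4(-1)^{\oplus2}$-polarized surface $\tY$, and conversely. Their correspondences are double covers of $\PP^1\times\PP^1$, and they depend on a finite choice. This leaves two questions. The first is how far the duality extends beyond involutions. The second is whether it can be made one-to-one, by this construction or by any other. We answer both.

Let $G\ne 1$ be a finite group of symplectic automorphisms of a K3 surface. It has a coinvariant lattice $\Omega_G$, and the resolved quotient has an exceptional lattice $M_G$. For $G=\Z/2$ these are $E_8(-2)$ and $N$. We show that $H\oplus M_G$ and $H\oplus\Omega_G$ both polarize K3 surfaces exactly for the six groups in Table~\ref{tab}. For each of them, Theorem~\ref{thm:duality} gives a diagram
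\[
\X\ \dashleftarrow\ \Y\ \dashrightarrow\ \tY
\]
of quotients by two symplectic actions of $G$. The three surfaces are polarized by $H\oplus M_G$, $H\oplus\Omega_G$ and $H\oplus R(-1)^{\oplus\nu}$, respectively, and $\tY$ is the relative Jacobian of a genus-one fibration on $\X$. Every member of each family occurs in such a diagram, with no genericity assumption.

\begin{table}[ht]
\begin{tabular}{c|ccc|c|c|cc}
$G$ & $n$ & $R$ & $\nu$ & moduli & $(a_G,b_G)$ & least bidegree & attained by\\ \hline
$\Z/2$ & 2 & $D_4$ & 2 & 10 & $(35,135)$ & $(35,135)$ & 2\\
$\Z/3$ & 3 & $E_6$ & 2 & 6 & $(10,112)$ & $(10,112)$ & 2\\
$\Z/4$ & 4 & $E_7$ & 2 & 4 & $(6,120)$ & $(1,20)$ & 1\\
$\Z/5$ & 5 & $E_8$ & 2 & 2 & $(2,36)$ & $(2,36)$ & 2\\
$\Z/6$ & 6 & $E_8$ & 2 & 2 & $(4,144)$ & $(4,144)$ & 4\\
$(\Z/2)^2$ & 2 & $D_4$ & 3 & 6 & $(1,3)$ & $(1,3)$ & 1
\end{tabular}
\medskip
\caption{The six groups. Here $n$ is the exponent of $G$, and the last column counts the correspondences of least bidegree.}\label{tab}
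\end{table}

The passage from $\Y$ to $\tY$ is an isomorphism of moduli spaces. In contrast, a very general $\X$ has exactly $a_G$ partners $\Y$, and a very general $\Y$ has exactly $b_G$ partners $\X$ (Proposition~\ref{prop:degree}). Theorem~\ref{thm:optimal} treats \emph{all} irreducible correspondences between these two moduli spaces that pair isogenous surfaces. It shows that each bidegree is a multiple of the least one in Table~\ref{tab}, and it lists the correspondences that attain it. In particular, no one-to-one duality exists. For $G=\Z/2$, the construction of \cite{CM} is optimal, and it is the only optimal one up to the van Geemen--Sarti--Nikulin duality.

Several parts of this picture were known. The diagram for $G=\Z/2$, and for general members when $G=(\Z/2)^2$, is in \cite[\S\S4, 6]{CM}. Garbagnati \cite{Gar} constructed elliptic K3 surfaces with N\'eron--Severi lattices $H\oplus M_G$ and $H\oplus\Omega_G$, together with the quotients that we call $\Y\dashrightarrow\tY$; for $n=5,6$ see also Shioda \cite{Shi}. For cyclic groups, the analogue of the first isometry in \eqref{eq:two} follows from work of Camere and Garbagnati \cite{CG}. More recently, \cite{CMW} has placed \eqref{eq:two} in a chain of six rank-ten lattices, and \cite{Gar26} has studied specializations of the families with $2$- and $3$-torsion. Ma \cite{Ma} compares moduli spaces of $2$-elementary K3 surfaces by means of overlattices and rescaled duals, as we do here. The bare existence of an algebraic cycle follows for Hodge isometries from \cite{Muk,Bus}, and the preprint \cite{OAI} announces it for all Hodge classes on products of K3 surfaces. These existence results give neither rational maps nor degrees, and we do not use them.

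In Section~\ref{sec:groups} we determine the six groups, and in Section~\ref{sec:lattices} we construct the lattices and moduli spaces. Section~\ref{sec:geometry} proves the duality and Section~\ref{sec:degree} proves the statements on degrees. Section~\ref{sec:summary} contains closing comments. We work over $\C$.

\section{Symplectic groups and CHL strings of higher order}\label{sec:groups}

In seven dimensions the CHL string has analogues of order $n=3,4,5,6$. They are dual to F-theory on $(\mathrm{K3}\times S^1)/(\Z/n)$, and to M-theory on a K3 surface with two frozen singularities of type $E_6$, $E_7$, $E_8$, $E_8$, respectively \cite[Table~1]{dB}. This is our motivation, but no physical input enters the proofs.

\subsection{Notation and standard facts}
Root lattices are positive definite, $L(c)$ is $L$ with its form multiplied by $c$, and $\Lambda$ is the K3 lattice. A \emph{root} is a vector of square $-2$, and $Q(x)=x^2/2$. An even lattice $L$ has discriminant group $A_L=L^\vee/L$ and discriminant form $q_L$. We put $u(n)=q_{H(n)}$. Determinants are taken in absolute value. We use two facts about an even lattice $L$.
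\begin{itemize}
\item[(L1)] If $L$ has a summand $H$, then it is determined by its signature and $q_L$, and $\OO(L)\to\OO(q_L)$ is onto \cite[Thm.~1.14.2]{Nik2}.
\item[(L2)] If $L$ has a summand $H^{\oplus2}$, then the vectors $v$ of a given square with $(v,L)=\Z$ form one $\OO(L)$-orbit (Eichler's criterion, \cite[Prop.~3.3]{GHS}).
\end{itemize}

Let a finite group $G\neq1$ act faithfully and symplectically on a K3 surface. Then $\Omega_G$ is the orthogonal complement of the invariant part of $H^2$, and $M_G$ is the primitive closure of the span of the exceptional curves on the resolved quotient. These lattices are negative definite of the same rank. The following facts are in \cite{Nik1}. The lattice $\Omega_G$ has no roots, and $G$ acts faithfully on it and trivially on $A_{\Omega_G}$. Stabilizers of points embed in $\mathrm{SL}_2(\C)$. Elements of $G$ have order at most $8$, and those of order $2$ and $3$ have $8$ and $6$ fixed points. For abelian $G$ both lattices depend only on $G$. Moreover,
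\begin{equation}\label{eq:qOmega}
q_{\Omega_G}\cong u(n)\oplus q_{M_G}\ \text{ for }G=\Z/n,\qquad
q_{\Omega_G}\cong q_{H(2)^{\oplus2}\oplus D_4(2)}\ \text{ for }G=(\Z/2)^2;
\end{equation}
see \cite[Prop.~3.5]{CG} and \cite{GS,Has}, respectively.

\subsection{The groups for which both families exist}

\begin{proposition}\label{prop:range}
Both $H\oplus M_G$ and $H\oplus\Omega_G$ embed primitively in $\Lambda$ if and only if $G$ is one of the six groups in Table~\ref{tab}.
\end{proposition}

\begin{proof}
The embeddings for the six groups are given by Lemma~\ref{lem:T} below. Conversely, suppose that both embeddings exist.

A K3 surface with N\'eron--Severi lattice $H\oplus\Omega_G$ has an elliptic fibration without reducible fibers whose fiber and zero section span $H$. Thus $H$ contains an ample class. Extend the action of $G$ on $\Omega_G$ by the identity on its complement. By the Torelli theorem, $G$ then acts symplectically on the surface, preserving the fibration and the section. An element acting trivially on the base fixes the origin and the invariant differential of the generic fiber, so it is trivial. Hence $G\subset\mathrm{PGL}_2(\C)$.

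Return to the original action. Suppose that $s$ points have non-trivial stabilizer, and let $c_j$ be the numbers of exceptional curves over the singular points of the quotient. Euler numbers give
\[
24-s=|G|\Big(24-\sum(c_j+1)\Big).
\]
A K3 surface with N\'eron--Severi lattice $H\oplus M_G$ has an elliptic fibration whose reducible fibers have $c_j+1$ components. Hence $\sum(c_j+1)\le24$, and $s\le24$.

The only involution in $\mathrm{SL}_2(\C)$ is $-1$. So distinct involutions of $G$ have disjoint fixed sets, and there are at most three of them. Thus $G$ is cyclic, $(\Z/2)^2$, $\mathfrak S_3$ or $\mathfrak A_4$. In the last two groups no involution commutes with an element of order three, so the two have no common fixed point. This gives $s\ge 24+6$, which is impossible. Finally, for $G=\Z/7$ and $\Z/8$ the lattice $H\oplus\Omega_G$ has rank $20$, and its discriminant group needs $3$ and $4$ generators \cite[\S3]{CG}. It therefore has no primitive embedding in $\Lambda$.
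\end{proof}

\section{Constructions of lattices and moduli spaces}\label{sec:lattices}

From now on $G,n,R,\nu$ are as in Table~\ref{tab}. Thus $G\cong(\Z/n)^{\nu-1}$. For $G\subset\mathrm{PGL}_2(\C)$, the map $\PP^1\to\PP^1/G$ has $\nu$ branch points, each with ramification index $n$. We put
\[
S_0=H\oplus R(-1)^{\oplus\nu},\qquad S_1=H\oplus M_G,\qquad S_2=H\oplus\Omega_G .
\]

\subsection{A lattice built from affine Dynkin diagrams}
The affine diagram $\widetilde R$ has exactly one vertex $P$ of multiplicity $n$. Call the other vertices $\Theta_i$ and their multiplicities $m_i$. They form chains with the following multiplicities:
\[
\begin{array}{ll}
n=2:\ (1),(1),(1),(1); & n=5:\ (1,2,3,4),(2,4,6,3);\\
n=3:\ (1,2),(1,2),(1,2); & n=6:\ (1,2,3,4,5),(2,4),(3).\\
n=4:\ (1,2,3),(1,2,3),(2);\quad &
\end{array}
\]
By inspection, the first multiplicity of a chain of type $A_{k-1}$ has order $k$ in $\Z/n$, and
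\begin{equation}\label{eq:sum}
\sum_{\text{chains}}\Big(k-\frac1k\Big)=12\Big(1-\frac1n\Big).
\end{equation}

Take $\nu$ mutually orthogonal copies $\{P_j,\Theta_{ji}\}$ of this configuration of roots. Add a vector $F$ with $F^2=0$, $F\cdot P_j=1$ and $F\cdot\Theta_{ji}=0$. Let $S$ be the lattice with these generators, subject to the relations that
\[
F'=nP_j+\sum_i m_i\Theta_{ji}
\]
is independent of $j$. The vectors $F$ and $F'$ are primitive and isotropic, and $F\cdot F'=n$.

Let $\Sigma$ be the span of the $\Theta_{ji}$, and let $M=\langle F,F'\rangle^\perp\subset S$. Then $M$ is generated by $\Sigma$ and the vectors
\[
P_j-P_1=\frac1n\sum_im_i(\Theta_{1i}-\Theta_{ji}),
\]
so $M/\Sigma\cong G$. This is Nikulin's presentation of $M_G$ \cite[\S\S6--7]{Nik1}.

\begin{lemma}\label{lem:S}
One has $S\cong S_1$ and $S+\Z F'/n\cong S_0$. All roots of $M$ lie in $\Sigma$. If $G$ is cyclic, then $S\cong H(n)\oplus R(-1)^{\oplus2}$.
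\end{lemma}

\begin{proof}
We have $\langle F,P_1\rangle\cong H$ and $F^\perp/\Z F\cong M$, so $S\cong S_1$. Likewise $\langle F,F'/n\rangle\cong H$ and $F'^\perp/\Z F'\cong R(-1)^{\oplus\nu}$, which gives the second isometry. A root of $M$ maps into one summand of $F'^\perp/\Z F'$, so it lies in the span of one diagram. Since it is orthogonal to $F$, it lies in $\Sigma$.

Let $\nu=2$. Omitting a vertex of multiplicity one from the $j$-th diagram gives a sublattice $R_j\cong R(-1)$. In each of the five cases, the fundamental weight $\varpi_j$ attached to $P_j$ belongs to $R_j$ and has square $-n(n-1)$; see the plates in \cite{Bou}. The vector $F+\varpi_1+\varpi_2$ is orthogonal to $R_1\oplus R_2$, has square $2n(n-1)$, and has product $n$ with $F'$. Together with $F'$ it spans a complement to $R_1\oplus R_2$ isometric to $H(n)$.
\end{proof}

\subsection{The three period lattices}
For cyclic $G$, let $K$ be the orthogonal complement of $R(-1)^{\oplus2}$ in $E_8(-1)^{\oplus2}$. For $n=2,\dots,6$ it is
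\[
D_4(-1)^{\oplus2},\quad A_2(-1)^{\oplus2},\quad A_1(-1)^{\oplus2},\quad 0,\quad 0,
\]
and $K^\vee(n)\cong K$. Let $I_{2,6}$ be the odd unimodular lattice of signature $(2,6)$, and let $E=H^{\oplus2}\oplus D_4(-1)$ be its even sublattice.

\begin{lemma}\label{lem:T}
Each $S_i$ embeds primitively in $\Lambda$. Fix a primitive embedding $S\subset\Lambda$ and set
\[
T_1=S^\perp,\quad V=T_1\otimes\Q,\quad T_0=V\cap(\Lambda+\Q F'),\quad T_2=T_0^\vee(|G|).
\]
Then $T_0/T_1$ is cyclic of order $n$, and every primitive copy of $S_i$ in $\Lambda$ has complement isometric to $T_i$. The isometry classes are
\[
\begin{array}{c|ccc}
 & T_0&T_1&T_2\\ \hline
G=\Z/n & H^{\oplus2}\oplus K & H\oplus H(n)\oplus K & H(n)^{\oplus2}\oplus K\\
G=(\Z/2)^2 & E^\vee(2) & I_{2,6}(2) & E(2).
\end{array}
\]
\end{lemma}

\begin{proof}
Each listed lattice is unique in its genus, since up to dualizing and rescaling it is indefinite unimodular or has a summand $H$. Its signature is complementary to that of $S_i$, and we claim that its discriminant form is $-q_{S_i}$. For cyclic $G$ this follows from Lemma~\ref{lem:S} and \eqref{eq:qOmega}. For $G=(\Z/2)^2$ and $i=2$ it is \eqref{eq:qOmega}. In the remaining two cases the forms are $2$-elementary, so they are determined by signature, length and parity. On both sides the length is $6$ and the form is integral for $i=0$, while the length is $8$ and the form is not integral for $i=1$. This proves that the $S_i$ embed, with the listed complements.

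The subgroup $T_0/T_1\subset A_{T_1}$ is glued to $\langle F'/n\rangle\subset A_S$. So it is cyclic of order $n$ and isotropic, and $q_{T_0}=-q_{S_0}$. This identifies $T_0$, and $T_2$ is obtained by dualizing.
\end{proof}

Let $r=\dim V$. For cyclic $G$ one has $\det M_G=\det T_1=n^{r/2}$. The three lattices have the same period domain
\[
\D=\{\omega\in\PP(V\otimes\C):\ \omega^2=0,\ \omega\cdot\bar\omega>0\}.
\]
We define $\M_i=\OO(T_i)\backslash\D$. These varieties are irreducible, because $-1$ on a summand $H(k)$ interchanges the two components of $\D$. Since $\OO(T_0)=\OO(T_2)$, we have
\begin{equation}\label{eq:M0M2}
\M_0=\M_2 .
\end{equation}

By (L1) for $S_i$, any two primitive embeddings of $T_i$ in $\Lambda$ differ by an isometry of $\Lambda$. Hence for each $\omega\in\D$ there is a unique K3 surface whose cohomology contains $T_i$ primitively with period $\omega$. We call it \emph{the surface of $(T_i,\omega)$}. These surfaces are exactly the K3 surfaces whose N\'eron--Severi lattice contains $S_i$ primitively. Thus $\M_i$ is the moduli space of $S_i$-polarized K3 surfaces, where the sublattice is remembered but a basis of it is not. This is the convention implicit in the Weierstrass families of \cite{CM}; for marked polarizations see Remark~\ref{rem:marked}. A very general point of $\M_i$ is determined by the isomorphism class of its surface.

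\subsection{The cohomology of a quotient}
Let $G$ act symplectically on any K3 surface $Y$, with resolved quotient $\varphi\colon Y\dashrightarrow X$. Put $I=H^2(Y,\Z)^G$ and $J=M_G^\perp\subset H^2(X,\Z)$.

\begin{lemma}\label{lem:pull}
Pull-back embeds $J^\vee(|G|)$ in $I$, preserving the forms and the Hodge structures. The index is $1$ for cyclic $G$ and $2$ for $G=(\Z/2)^2$.
\end{lemma}

\begin{proof}
The map $\varphi^*\colon H^2(X,\Z)\to I$ kills the exceptional curves, so it factors through $H^2(X,\Z)/M_G=J^\vee$. On $J\otimes\Q=H^2(Y/G,\Q)$ it multiplies the form by $|G|$. The rank of $J$ is $r+2$. For cyclic $G$ we obtain $\det J^\vee(n)=n^{2+r/2}=\det\Omega_G=\det I$. Otherwise $\det J^\vee(4)=4^{10}/2^8=2^{12}$, while $\det I=2^{10}$.
\end{proof}

\section{The geometry of the duality}\label{sec:geometry}

Fix an arbitrary $\omega\in\D$. Let $\X$, $\Y$, $\tY$ be the surfaces of $(T_1,\omega)$, $(T_2,\omega)$, $(T_0,\omega)$. We identify $H^2(\X,\Z)$ with $\Lambda$, so that $S\subset\NS(\X)$. We may change this marking by $-1$ and by reflections in roots of $\NS(\X)$. The first step is to choose it so that the required classes are nef even when $\NS(\X)$ is larger than $S$.

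\begin{proposition}\label{prop:fib}
The marking can be chosen so that the following hold.
\begin{enumerate}
\item Each $\Theta_{ji}$ is the class of a smooth rational curve.
\item $F$ is the fiber class of a Jacobian elliptic fibration $\pi$ whose Mordell--Weil group contains $G$.
\item $F'$ is the fiber class of a genus-one fibration $\pi'$. It has $\nu$ distinct fibers $nD_j+\sum_im_i\Theta_{ji}$, where $D_j$ is an effective divisor of class $P_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $h=(n+1)F+F'$. Then $h^2>0$, so only finitely many roots of $\NS(\X)$ are orthogonal to $h$. As $M$ is primitive, there is $\xi\in\NS(\X)\otimes\Q$ that is orthogonal to $M$ and to none of these roots outside $M$. Let $\rho\in M\otimes\Q$ have product $1$ with every $\Theta_{ji}$. For a root $C$, the triple $(h\cdot C,\ \xi\cdot C,\ \rho\cdot C)$ is non-zero, because the roots of $M$ lie in $\Sigma$. The walls are locally finite. So for small $\epsilon>0$ the class $h+\epsilon\xi+\epsilon^2\rho$ lies in a fixed chamber, and we choose the marking so that this is the ample cone. Then $h$ is nef, and a root is effective exactly when its triple is lexicographically positive.

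(1) The triple of $\Theta_{ji}$ is $(0,0,1)$, so this class is effective. Its components are orthogonal to $h$, hence are $(-2)$-curves. They are then orthogonal to $\xi$, so they lie in $\Sigma$. Each has positive integral product with $\rho$, so there is only one, and it has multiplicity one.

(2) Suppose that a $(-2)$-curve $C$ has $C\cdot F<0$. Since $h$ is nef, $C\cdot F'\ge n+1$. The projection of $C$ to the plane spanned by $F$ and $F'$ has square $2(C\cdot F)(C\cdot F')/n<-2$. The complement of this plane in $\NS(\X)$ is negative definite, so this is impossible. Thus $F$ is nef, and it defines a genus-one fibration $\pi$. Each $P_j$ is effective, and $P_j\cdot F=1$. So a divisor $D_j$ of class $P_j$ is the sum of a section $\sigma_j$ and a vertical divisor.

Let $W=(F^\perp\cap\NS(\X))/\Z F$, and let $W_{\mathrm{root}}$ be the span of its roots. The Mordell--Weil group of $\pi$ is $W/W_{\mathrm{root}}$, and $M$ embeds primitively in $W$. The roots in the subspace $M\otimes\Q$ have a base that extends to a base of the whole root system \cite[Ch.~VI, \S1.7, Prop.~24]{Bou}. Therefore $M\cap W_{\mathrm{root}}=\Sigma$, and $G\cong M/\Sigma$ embeds in the Mordell--Weil group. In particular, the sections $\sigma_j$ are distinct.

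(3) The divisors $nD_j+\sum_im_i\Theta_{ji}$ all have class $F'$, and no horizontal curve lies in two of them. So $F'\cdot C\ge0$ for every horizontal curve $C$. For a vertical curve, $F'\cdot C=h\cdot C\ge0$. Hence $F'$ is nef, primitive and isotropic. It defines a genus-one fibration, and these divisors are distinct fibers.
\end{proof}

Let $g\colon\PP^1\to\PP^1$ be the Galois cover with group $G$ that is branched at the base points of these $\nu$ fibers. Let $\bar\X$ be obtained from $\X$ by contracting the curves $\Theta_{ji}$. Both $\pi$ and $\pi'$ descend to $\bar\X$.

\begin{proposition}\label{prop:cover}
The normalization of the base change of $\pi'\colon\bar\X\to\PP^1$ by $g$ is isomorphic to $\Y$. Its induced genus-one fibration has a section.
\end{proposition}

\begin{proof}
Call the normalization $Y$. It is irreducible, since the generic fiber of $\pi'$ is geometrically irreducible. In the fibers over the branch points, every component other than the $\Theta_{ji}$ has multiplicity divisible by $n$. By purity, $Y\to\bar\X$ is \'etale over the smooth locus. At a singular point of type $A_{k-1}$ the local fundamental group is cyclic of order $k$. A loop around the first curve of the chain has monodromy of order $k$ in $G$, by the property of the multiplicities noted before \eqref{eq:sum}. So the local fundamental group injects into $G$, and $Y$ is smooth.

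The two-form of $\X$ pulls back to a nowhere vanishing invariant two-form on $Y$. By \eqref{eq:sum} and the Riemann--Hurwitz formula for $g$,
\[
e(Y)=|G|\Big(24-\nu\sum_{\text{chains}}\big(k-\tfrac1k\big)\Big)=12\,|G|\Big(2-\nu\big(1-\tfrac1n\big)\Big)=24 .
\]
Thus $Y$ is a K3 surface with a symplectic action of $G$. Its resolved quotient is $\X$, with exceptional lattice $M$.

We now use Lemma~\ref{lem:pull} with $J=M^\perp$. The fiber class on $Y$ is $\varphi^*F'/|G|$. We claim that
\begin{equation}\label{eq:I}
I=\varphi^*\big(J^\vee+\Z F'/|G|\big).
\end{equation}
This is clear for cyclic $G$. For $G=(\Z/2)^2$, the vector $F'/4$ has product $1/2$ with $F\in J$, so it accounts for the index two. The same product shows that the coset $J^\vee+F'/4$ does not meet $V$. In all cases, therefore, $I\cap\varphi^*V=\varphi^*(J^\vee\cap V)$.

An element of $J$ has the form $y+xF+x'F'$ with $y\in V$ and $x,x'\in\Q$. Pairing with $P_1$ shows that $x\in\Z$. Hence the projection of $J$ to $V$ is $T_0$, and $J^\vee\cap V=T_0^\vee$. So $H^2(Y,\Z)$ contains $T_0^\vee(|G|)=T_2$ primitively, with period $\omega$. This proves $Y\cong\Y$.

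Finally, consider the linear form $\varphi^*x\mapsto\frac{|G|}{n}\,x\cdot F$. It is integral on $I$ by \eqref{eq:I}. Since $I$ is primitive in a unimodular lattice, the form is given by pairing with a class in $H^2(Y,\Z)$. This class is orthogonal to $\varphi^*V$, hence algebraic, and it has degree one on the fibers. So there is a section.
\end{proof}

The next argument is the standard computation of the period of a relative Jacobian; compare \cite{Keum}.

\begin{proposition}\label{prop:jac}
The relative Jacobian of $\pi'$ is isomorphic to $\tY$.
\end{proposition}

\begin{proof}
The Mukai vector $v=(0,F',n)$ is primitive and isotropic. For a generic polarization, the moduli space of stable sheaves with vector $v$ is a K3 surface whose second cohomology is Hodge isometric to $v^\perp/\Z v$; see \cite{Muk} and \cite[Ch.~10, 11]{Huy}. It is birational to the relative $\mathrm{Pic}^n$ of $\pi'$. Tensoring with $\mathcal O(-F)$ identifies the latter with the relative $\mathrm{Pic}^0$, so this K3 surface is the Jacobian.

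The isometry $\exp(-F)$ of the Mukai lattice fixes $V$ and sends $v$ to $(0,F',0)$. It identifies $v^\perp/\Z v$ with $H\oplus(F'^\perp/\Z F')$, where $F'^\perp$ is now taken in $\Lambda$. This lattice meets $V$ in $V\cap(\Lambda+\Q F')=T_0$.
\end{proof}

We can now state the duality.

\begin{theorem}\label{thm:duality}
Let $G\ne1$ be a finite symplectic group such that both $H\oplus M_G$ and $H\oplus\Omega_G$ polarize K3 surfaces. Then $G$ appears in Table~\ref{tab}. For every $\omega\in\D$, the surfaces $\X\in\M_1$, $\Y\in\M_2$ and $\tY\in\M_0$ have the following properties.
\begin{enumerate}
\item $\X$ has a Jacobian elliptic fibration $\pi$ with $G$ in its Mordell--Weil group, and a genus-one fibration $\pi'$ with relative Jacobian $\tY$.
\item After one and the same base change with Galois group $G$, both $\pi'$ and its Jacobian become birational to $\Y$. In particular, $\X$ and $\tY$ are the resolved quotients of $\Y$ by two symplectic actions of $G$.
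\item $\X$ and $\Y$ have generically finite morphisms of degree $n$ onto $\PP^1\times\PP^1$.
\end{enumerate}
Every member of each of the three families occurs in such a triple, and $\Y\mapsto\tY$ is an isomorphism $\M_2\to\M_0$.
\end{theorem}

\begin{proof}
The list of groups is Proposition~\ref{prop:range}. Part (1) follows from Propositions~\ref{prop:fib} and~\ref{prop:jac}. By Proposition~\ref{prop:cover}, the generic fiber of $\pi'$ acquires a point after the base change $g$, so it becomes isomorphic to its Jacobian. This gives (2). The map $(\pi,\pi')$ has degree $F\cdot F'=n$, and so does its base change, which gives (3). The last sentence holds because $\D\to\M_i$ is onto, and by \eqref{eq:M0M2}.
\end{proof}

\begin{remark}\label{rem:eq}
Let $G$ be cyclic and $\NS(\X)=S$. The two special fibers of $\pi'$ then have type $\widetilde R$, and adding up multiplicities shows $D_j=\sigma_j$. So the divisor of the function $U=\pi'$ is known, and it gives equations. For $n=2$ one has $U=x/C$ and
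\[
\X\colon\ y^2=x(x^2-Ax+CD),\qquad \Y\colon\ w^2=Cu^4-Au^2+D,
\]
where $A,C,D$ are binary quartics and $U=u^2$. This is the double quadric of \cite{CM}. For $n=3$ one has $U=y/C^2$ and
\[
\X\colon\ y^2+Axy+CDy=x^3,\qquad \Y\colon\ z^3=Cu^3+Auz+D,
\]
where $A$ is a binary quadratic form and $C,D$ are binary cubics. The quotient map is $x=Cuz$, $y=C^2u^3$.
\end{remark}

\section{The degree of the duality}\label{sec:degree}

\subsection{Isogeny correspondences}
Call two K3 surfaces \emph{isogenous} if there is a non-zero morphism between their rational transcendental Hodge structures. This holds whenever an algebraic correspondence between them acts non-trivially on two-forms. An \emph{isogeny correspondence} is an irreducible closed subvariety of $\M_1\times\M_2$ that dominates one of the factors and whose very general point is a pair of isogenous surfaces. Its \emph{bidegree} $(a,b)$ consists of its degrees over $\M_1$ and $\M_2$.

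Fix a component $\D^+$ of $\D$, write $\OO^+$ for the isometries preserving it, and put $\Gamma=\OO^+(T_1)$. Call a lattice $L\subset V$ \emph{admissible} if $L(c)\cong T_0$ for some rational $c>0$. A pair $(L,\omega)$ then defines a point of $\M_0=\M_2$. Let $Z(L)$ be the image of $\D^+$ under $\omega\mapsto\big((T_1,\omega),(L,\omega)\big)$.

\begin{lemma}\label{lem:hecke}
The isogeny correspondences are exactly the $Z(L)$ with $L$ admissible. One has $Z(L)=Z(L')$ if and only if $L'\in\Q^\times\Gamma L$. The bidegree of $Z(L)$ is
\[
a=[\Gamma:\Gamma\cap\OO^+(L)],\qquad b=[\OO^+(L):\Gamma\cap\OO^+(L)],
\]
and the ratio $a/b$ does not depend on $L$.
\end{lemma}

\begin{proof}
The variety $(\Gamma\cap\OO^+(L))\backslash\D^+$ is finite over $\M_1$ and $\M_2$. Its degrees are the stated indices, since all the groups contain $-1$. So its image $Z(L)$ is an isogeny correspondence of dimension $r-2$. For very general $\omega$, the Hodge structure $V$ is irreducible and has only scalar endomorphisms. Then $(L,\omega)$ and $(L',\omega)$ define the same point only if $L'\in\Q^\times L$, and for $L'\in\Gamma L$ this forces $L'=L$. This shows that the map onto $Z(L)$ is birational, and it gives the criterion for $Z(L)=Z(L')$.

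Let $(X,Y)$ be a very general point of an isogeny correspondence $Z$. The two rational transcendental Hodge structures are irreducible, hence isomorphic. One of them has dimension $r$ and only scalar endomorphisms. So the isomorphism multiplies the intersection form by a rational number, which is positive because $\omega\cdot\bar\omega>0$. Thus $(X,Y)$ lies on one of the countably many $Z(L)$. It follows that $Z\subset Z(L)$ for some $L$, and equality holds by dimension.

Finally, $a/b$ is the ratio of the covolumes of $\OO^+(L)$ and $\Gamma$. The groups $\OO^+(L)$ are all conjugate in $\OO(V\otimes\mathbb R)$, so they have the same covolume.
\end{proof}

\subsection{The correspondence of Theorem~\ref{thm:duality}}

\begin{proposition}\label{prop:degree}
The pairs $(\X,\Y)$ of Theorem~\ref{thm:duality} form the irreducible variety $\ZZ=Z(T_0)$, and its bidegree is $(a_G,b_G)$. For cyclic $G$, the cyclic isotropic subgroups of order $n$ in $A_{T_1}$ form a single $\Gamma$-orbit, of size $a_G$.
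\end{proposition}

\begin{proof}
Let $G$ be cyclic. The map $\Gamma\to\OO(q_{T_1})$ is onto, by (L1) and because $-1$ on $H$ acts trivially on $A_{T_1}$. For square-free $n$, transitivity on the subgroups in question is Witt's theorem for each $p$-part. For $n=4$, an isotropic element of order four spans a copy of $u(4)$ together with one of the two standard isotropic generators of $u(4)$. The complement is a form on $(\Z/2)^2$ of signature $-2$ modulo $8$, and $q_K$ is the only such form. So the action is transitive in this case too.

We may therefore assume that $T_0=H\oplus\langle e,f\rangle\oplus K$ and $T_1=H\oplus\langle e,nf\rangle\oplus K$, with $e,f$ a hyperbolic pair. Now $-1$ on $H$ preserves both lattices and interchanges the components of $\D$. So $\D$ and $\D^+$ have the same image $Z(T_0)$, and we may compute the degrees with the full orthogonal groups. In particular, $a$ is the number of cyclic isotropic subgroups of order $n$ for $u(n)\oplus q_K$.

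Identify $A_{T_2}$ with $T_0/nT_0^\vee$, carrying the form $v^2/n$. A cyclic subgroup $\langle v\rangle$ determines, and is determined by, the sublattice $\{x\in T_0: x\cdot v\in n\Z\}$. For $v=e$ this sublattice is $T_1$. Let $\langle v\rangle$ be isotropic of order $n$. We may take $v$ primitive in $T_0$. If $(v,T_0)=\delta\Z$, then $\delta$ divides $n$ and $(n/\delta)v\in nT_0^\vee$, so $\delta=1$. By (L2), $v$ is equivalent to $e+Q(v)f$, which is congruent to $e$ modulo $nT_0$. Hence $b$ is the number of cyclic isotropic subgroups of order $n$ for $u(n)^{\oplus2}\oplus q_K$.

It remains to count.
\begin{itemize}
\item For $n=2$, the split quadrics in $\PP^5(\mathbb F_2)$ and $\PP^7(\mathbb F_2)$ have $35$ and $135$ points.
\item For $n=3$, the non-split quadrics in $\PP^3(\mathbb F_3)$ and $\PP^5(\mathbb F_3)$ have $10$ and $112$ points.
\item For $n=5,6$, each prime $p\mid n$ contributes the factors $2$ and $(p+1)^2$.
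\item For $n=4$, consider $x_1y_1\equiv z_1^2+z_2^2$ and $x_1y_1+x_2y_2\equiv z_1^2+z_2^2$ modulo $4$, with $z_i\in\{0,1\}$ and with the $x_i,y_i\in\Z/4$ not all even. There are $12$ and $240$ solutions, giving $6$ and $120$ subgroups.
\end{itemize}

For $G=(\Z/2)^2$, the lattice $T_1(1/2)$ is an odd unimodular sublattice of $T_0(1/2)=E^\vee$. It therefore contains $E$ as its even sublattice. So $\OO(T_1)\subset\OO(T_0)$, which gives irreducibility and $a=1$. The three unimodular lattices between $E$ and $E^\vee$ are permuted transitively by $\OO(D_4)$, so $b=3$.
\end{proof}

For $n=4$, the group $A=A_{T_1}$ has exactly one further isotropic subgroup of order four. Indeed $q_K$ is anisotropic, so the isotropic elements killed by $2$ form the subgroup $2A$. The corresponding overlattice is
\[
T^*=T_1+2T_1^\vee\cong H^{\oplus2}\oplus K\cong T_0 .
\]

For cyclic groups, $\ZZ$ has an intrinsic description.

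\begin{proposition}\label{prop:complete}
Let $G$ be cyclic, and let $X,Y$ be K3 surfaces with $\NS(X)\cong S_1$ and $\NS(Y)\cong S_2$.
\begin{enumerate}
\item The degree of any dominant rational map $Y\dashrightarrow X$ is divisible by $n$.
\item There is a cyclic Galois rational map $Y\dashrightarrow X$ of degree $n$ if and only if $(X,Y)\in\ZZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A map $\varphi$ of degree $d$ gives $\varphi^*\colon T_1(d)\hookrightarrow T_2$ and $\varphi_*\colon T_2\to T_1$ with $\varphi_*\varphi^*=d$. If a prime $p$ divides $n$ but not $d$, then $\varphi^*$ is an isomorphism over $\Z_p$. This contradicts $\det T_2=n^2\det T_1$. If $n=4$ and $d/2$ is odd, then $H(d/2)$ embeds in $T_2(1/2)=H(2)^{\oplus2}\oplus\langle-1\rangle^{\oplus2}$. This is impossible, since in that lattice two vectors of even square have even product.

(2) One direction is Theorem~\ref{thm:duality}. For the other, the Galois group acts symplectically on $Y$, and we use Lemma~\ref{lem:pull}. Identify the transcendental lattice of $X$ with $T_1$, and let $L\supset T_1$ be the projection of $J$ to $V$. The transcendental lattice of $Y$ is $(J^\vee\cap V)(n)=L^\vee(n)$. So $L\cong T_0$ is an even overlattice of index $n$. By Proposition~\ref{prop:degree} we are done, unless $n=4$ and $L=T^*$.

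In that case write $L=H\oplus H'\oplus K$ and $T_1=H\oplus2H'\oplus K$, with $H'\cong H$. The lattice $\Pi=J\cap\NS(X)$ has rank two, and $J/(\Pi\oplus T_1)\cong L/T_1\cong(\Z/2)^2$. Since $\det J=\det T_1$, we get $\det\Pi=16$. The projection $\Pi'$ of $J$ to $\Pi\otimes\Q$ equals $\frac12\Pi$. It is even because $J$ and $L$ are, and it is unimodular. Thus $J=J_0\oplus H\oplus K$, where $J_0\subset\Pi'\oplus H'$ is the preimage of the graph of an isomorphism $\Pi'/2\Pi'\to H'/2H'$. A plane over $\mathbb F_2$ has only one non-degenerate alternating form, so all products in $J_0$ are even. Then $A_J$ needs six generators. But $A_J\cong A_{T_1}$ needs only four.
\end{proof}

\subsection{The least possible bidegree}
Let $G$ be cyclic with $n$ square-free, and let $d\mid n$. The partial dual
\[
T^{(d)}=(T_1^\vee\cap d^{-1}T_1)(d)\cong H(d)\oplus H(n/d)\oplus K
\]
is isometric to $T_1$ by (L1). At each prime it agrees with $T_1$ or with $T_1^\vee$, so $\OO^+(T^{(d)})=\Gamma$. Hence $(T_1,\omega)\mapsto(T^{(d)},\omega)$ defines an automorphism $w_d$ of $\M_1$ of Atkin--Lehner type.

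For $G=\Z/2$, the map $w_2$ is the van Geemen--Sarti--Nikulin duality $\X\mapsto\X'$. Indeed, for very general $\X$ both transcendental lattices are isometric to $T_1$ \cite{vGS}. By Lemma~\ref{lem:pull}, that of $\X$ is $L^\vee(2)$ for an overlattice $L$ of that of $\X'$, and determinants show that the index is one.

The next lemma is a form of a familiar fact about Bruhat--Tits buildings: a group fixing two vertices has its reduction at either of them in a proper parabolic subgroup. We give a direct proof.

\begin{lemma}\label{lem:chain}
Let $G$ be cyclic with $n$ square-free, and let $L$ be admissible. There are $d\mid n$ and an isotropic subgroup $U\subset A_{T^{(d)}}$, with non-zero $p$-part for each prime $p\mid n$, such that $\Gamma\cap\OO^+(L)$ preserves $U$.
\end{lemma}

\begin{proof}
Fix $p\mid n$. Write $L(c)\cong T_0$ and $k=-\operatorname{ord}_p c$. Define lattices $L_j\subset V\otimes\Q_p$ for $j\in\Z$ by
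\[
L_k=L\otimes\Z_p,\qquad L_{-1-k}=L^\vee\otimes\Z_p,\qquad L_{j+2}=pL_j,
\]
where duals are taken in $V$. Since $T_0$ and $T_0^\vee(n)$ are even, we have
\[
L_{j+1}\subset L_j,\qquad L_j^\vee=L_{-1-j},\qquad Q(L_j)\subset p^j\Z_p .
\]
In the same way $T_1$ gives a chain $(B_j)$ with these properties and with $B_0=T_1\otimes\Z_p$. The chains differ, because the quotients $B_j/B_{j+1}$ have dimension $r/2$ and the quotients $L_j/L_{j+1}$ have dimension $r/2\pm2$.

Let $m$ be the least integer with $L_{j+m}\subset B_j$ for all $j$. If $m\le0$, then $L_j\subset B_j$ for all $j$, and dualizing gives equality. So $m\ge1$. By minimality and periodicity, there is $i_p\in\{-1,-2\}$ such that the image $U_p$ of $L_{i_p+m}$ in $B_{i_p}/B_{i_p+1}$ is non-zero. As $m\ge1$, the quadratic form $p^{-i_p}Q \bmod p$ vanishes on $U_p$. The group $\Gamma\cap\OO^+(L)$ preserves both chains, so it preserves $U_p$.

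Let $d$ be the product of the primes with $i_p=-2$. Then $B_{i_p}/B_{i_p+1}$ is the $p$-part of $A_{T^{(d)}}$, and we take $U=\bigoplus_pU_p$.
\end{proof}

To treat the case of equality, write $\widetilde\OO^+(T)$ for the kernel of $\OO^+(T)\to\OO(q_T)$.

\begin{lemma}\label{lem:inv}
\leavevmode
\begin{enumerate}
\item Let $G$ be cyclic and $T\cong T_1$. If an admissible lattice $L\subset T\otimes\Q$ is stable under $\widetilde\OO^+(T)$, then a rational multiple of $L$ is an even overlattice of $T$ of index $n$.
\item For $G=(\Z/2)^2$, every $\Gamma$-stable admissible lattice is a rational multiple of $T_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (2), halve the form and let $T=E$ be the even sublattice of $T_1(1/2)$; then $\widetilde\OO^+(T)\subset\Gamma$. In both cases write $T=\langle e,f\rangle\oplus W$, with $e,f$ a hyperbolic pair. The group $\widetilde\OO^+(T)$ contains the reflection in $e-f$ and the Eichler transvections
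\[
t_x(y)=y+(y\cdot e)x-(y\cdot x)e-Q(x)(y\cdot e)e\qquad(x\in W).
\]
So the orbit of $e$ contains $f$ and $f+x-Q(x)e$, and it spans $T$.

Rescale $L$ so that $(L,e)=\Z$, and write $L\cap\Q e=\Z\mu e$ with $\mu>0$. Then
\[
\mu T\subset L\subset T^\vee,
\]
and $\mu=\mu e\cdot f$ is an integer. Choose $y\in L$ with $y\cdot e=1$. The vector $z_x=(t_x-1)y$ lies in $L$ and in $x+\Q e$. Hence
\begin{equation}\label{eq:z}
Q(z_x)=Q(x),\qquad (t_{x'}-1)z_x=-(x\cdot x')e .
\end{equation}
In particular, $\mu$ divides every product in $W$.

In case (2) we get $\mu=1$, so $E\subset L\subset E^\vee$. Since $L$ is similar to $E^\vee$, the number $\det L/\det E^\vee\in\{1,4,16\}$ is a rational eighth power. So $L=E^\vee$, as claimed.

In case (1) write $L(c)\cong T_0$. We must show that $\mu=c=1$. For $n=2$ we have $\mu=1$, since $W\supset D_4(-1)$. Then $e,f\in L$ shows that $c\in\Z$, and $2^4c^{-12}=\det L\ge\det T^\vee=2^{-6}$ gives $c=1$.

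For $n\ge3$ the form $q_{T_0}$ is anisotropic, so every primitive isotropic $v\in T_0$ has $(v,T_0)=\Z$. Applied to $\mu e$, this gives $c=1/\mu$. Hence $Q(L)\subset\mu\Z$. For $n=3,4$, the lattice $W$ contains a root, and \eqref{eq:z} gives $\mu=1$. For $n=5,6$, the integer $\mu$ divides $n$, and $L=\mu L^\vee$ because $T_0$ is unimodular. For any $y\in L$, the reflection shows that $(y\cdot(e-f))(e-f)\in L$. So $\mu$ divides $(y\cdot(e-f))^2$, and being square-free it divides $y\cdot(e-f)$. Thus $e-f\in\mu L^\vee=L$. Since $Q(e-f)=-1$, we obtain $\mu=1$.
\end{proof}

\begin{theorem}\label{thm:optimal}
For each of the six groups, the bidegree of every isogeny correspondence between $\M_1$ and $\M_2$ is an integer multiple of the least bidegree in Table~\ref{tab}. The correspondences of least bidegree are exactly the following:
\begin{enumerate}
\item for $G=\Z/n$ with $n=2,3,5,6$, the varieties $(w_d\times\mathrm{id})(\ZZ)$ with $d\mid n$, which are pairwise distinct;
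\item for $G=\Z/4$, the variety $Z(T^*)$, which is the graph of a finite morphism of degree $20$;
\item for $G=(\Z/2)^2$, the variety $\ZZ$, which is the graph of a finite morphism of degree $3$.
\end{enumerate}
In particular, no isogeny correspondence is birational. A rational map $\M_1\dashrightarrow\M_2$ preserving isogeny classes exists if and only if $|G|=4$, and there is never one in the opposite direction.
\end{theorem}

\begin{proof}
Let $Z(L)$ have bidegree $(a,b)$. By Lemma~\ref{lem:hecke} and Proposition~\ref{prop:degree}, $a/b=a_G/b_G$.

(1) Take $d$ and $U$ from Lemma~\ref{lem:chain}. The size of the orbit $\Gamma U$ divides $a$, and $\Gamma$ acts through the full orthogonal group of $A_{T^{(d)}}$. For $n=3,5,6$, each $p$-part of this group has Witt index one. So $U$ is cyclic of order $n$, and $|\Gamma U|=a_G$. For $n=2$, the subgroup $U$ is a point, a line or a plane on the split quadric in $\PP^5(\mathbb F_2)$. By Witt's theorem its orbit has $35$, $105$ or $30$ elements, so $5\mid a$. Since $a/b=7/27$, we also have $7\mid a$. In every case $a_G\mid a$, and so $(a,b)$ is a multiple of $(a_G,b_G)$.

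Suppose that $a=a_G$. As neither $105$ nor $30$ divides $35$, we have $|\Gamma U|=a$ in all four cases. So $L$ and $U$ have the same stabilizer in $\Gamma$, and this stabilizer contains $\widetilde\OO^+(T^{(d)})$. By Lemma~\ref{lem:inv}, we may assume that $L$ is an even overlattice of $T^{(d)}$ of index $n$. Proposition~\ref{prop:degree}, applied to $T^{(d)}$, now gives $Z(L)=(w_d\times\mathrm{id})(\ZZ)$. Conversely, these varieties have bidegree $(a_G,b_G)$. They are distinct by Lemma~\ref{lem:hecke}, because the constant $c$ with $L(c)\cong T_0$ is determined by $Z(L)$ up to squares, and here $c=d$.

(2), (3) The ratios $a/b$ are $1/20$ and $1/3$, which gives the divisibility. One has $a=1$ exactly when $L$ is $\Gamma$-stable. For $G=(\Z/2)^2$, Lemma~\ref{lem:inv} leaves only $T_0$. For $G=\Z/4$, it leaves the even overlattices of $T_1$ of index four. The six with cyclic quotient form one orbit, and the remaining one, $T^*$, is $\Gamma$-stable.

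The last assertions follow by applying this to the graph of a rational map.
\end{proof}

\begin{remark}\label{rem:marked}
The original duality also fails to be one-to-one for marked lattice polarizations in the sense of \cite{Dol}. For these, the groups $\OO^+(T_i)$ are replaced by $\widetilde\OO^+(T_i)$, and the covolume argument of Lemma~\ref{lem:hecke} still applies. For $G=\Z/2$, the ratio $a/b$ is multiplied by $|\OO_8^+(\mathbb F_2)|/|\OO_6^+(\mathbb F_2)|=8640$ and becomes $2240$.
\end{remark}

\section{Summary and discussion}\label{sec:summary}

Theorem~\ref{thm:duality} establishes the duality of \cite{CM} for every finite symplectic group for which both families exist, and for every member of those families. The cyclic groups that occur are those of the seven-dimensional CHL strings. The reducible fibers of $\tY$ have the types of the frozen singularities in \cite{dB}.

For $G=\Z/2$ and very general $\X$, the lattice $T_0$ is determined by the class of $\frac12\sum_i\Theta_{1i}$ in $A_S$. This amounts to a partition of the eight fibers of type $I_2$ into two quadruples, that is, to the factorization $CD$ in Remark~\ref{rem:eq}. By Proposition~\ref{prop:degree}, the $35$ factorizations give $35$ non-isomorphic surfaces $\Y$, and likewise $35$ non-isomorphic surfaces $\tY$. This corrects a statement at the end of the proof of \cite[Prop.~4.6]{CM}, according to which $\tY$ does not depend on the factorization; the theorem of \cite{CM} is unaffected. Theorem~\ref{thm:optimal} shows that no other construction reduces this ambiguity.

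All the rational maps between $\X$ and $\Y$ in this article go from $\Y$ to $\X$. We do not know whether a very general $\X$ admits a dominant rational map onto one of its partners $\Y$.

\begin{thebibliography}{99}
\bibitem{dB} J.~de Boer, R.~Dijkgraaf, K.~Hori, A.~Keurentjes, J.~Morgan, D.~R.~Morrison and S.~Sethi, \emph{Triples, fluxes, and strings}, Adv. Theor. Math. Phys. \textbf{4} (2000), 995--1186.
\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, 1968.
\bibitem{Bus} N.~Buskin, \emph{Every rational Hodge isometry between two K3 surfaces is algebraic}, J. Reine Angew. Math. \textbf{755} (2019), 127--150.
\bibitem{CG} C.~Camere and A.~Garbagnati, \emph{On certain isogenies between K3 surfaces}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1905.08859.
\bibitem{CM} A.~Clingher and A.~Malmendier, \emph{On the duality of F-theory and the CHL string in seven dimensions}, Comm. Math. Phys. \textbf{393} (2022); arXiv:2111.15125.
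\bibitem{CMW} A.~Clingher, A.~Malmendier and B.~Williams, \emph{Orthogonal modular forms and E-string limits for $U\oplus D_8(-1)$-polarized K3 surfaces}, arXiv:2609.37420.
\bibitem{Dol} I.~Dolgachev, \emph{Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. \textbf{81} (1996), 2599--2630.
\bibitem{Gar} A.~Garbagnati, \emph{Elliptic K3 surfaces with abelian and dihedral groups of symplectic automorphisms}, Comm. Algebra \textbf{41} (2013); arXiv:0904.1519.
\bibitem{Gar26} A.~Garbagnati, \emph{Specializations of symplectic and van Geemen--Sarti involutions on K3 surfaces}, arXiv:2603.00367.
\bibitem{GS} A.~Garbagnati and A.~Sarti, \emph{Elliptic fibrations and symplectic automorphisms on K3 surfaces}, Comm. Algebra \textbf{37} (2009); arXiv:0801.3992.
\bibitem{vGS} B.~van Geemen and A.~Sarti, \emph{Nikulin involutions on K3 surfaces}, Math. Z. \textbf{255} (2007), 731--753.
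\bibitem{GHS} V.~Gritsenko, K.~Hulek and G.~K.~Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra \textbf{322} (2009), 463--478.
\bibitem{Has} K.~Hashimoto, \emph{Finite symplectic actions on the K3 lattice}, Nagoya Math. J. \textbf{206} (2012), 99--153.
\bibitem{Huy} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.
\bibitem{Keum} J.~Keum, \emph{A note on elliptic K3 surfaces}, Trans. Amer. Math. Soc. \textbf{352} (2000), 2077--2086.
\bibitem{Ma} S.~Ma, \emph{Rationality of the moduli spaces of 2-elementary K3 surfaces}, J. Algebraic Geom. \textbf{24} (2015); arXiv:1110.5110. See also arXiv:1011.1963.
\bibitem{Muk} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces, I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Tata Institute, 1987, 341--413.
\bibitem{Nik1} V.~V.~Nikulin, \emph{Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. \textbf{38} (1980), 71--135.
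\bibitem{Nik2} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.
\bibitem{OAI} OpenAI, \emph{The rational Hodge conjecture for products of K3 surfaces}, preprint, October 2026, \texttt{github.com/openai/math}.
\bibitem{Shi} T.~Shioda, \emph{K3 surfaces and sphere packings}, J. Math. Soc. Japan \textbf{60} (2008), 1083--1105.
\end{thebibliography}
\end{document}
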